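\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\title{The number of irreducible components of varieties of commuting $m$-tuples of elements of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract}

\medskip
We prove that for every $m\geq 3$ the variety $C_m(L)$ of commuting $m$-tuples of elements of a simple Lie algebra $L$ of large rank $l$ has at least $\exp(cl/(\log l)^8)$ irreducible components, where $c>0$ is an absolute constant. For large rank this strengthens the theorem of Kova\v{c}evi\'{c} that $C_m(L)$ is reducible. A bound of the same form holds for the Hilbert scheme of points in $\mathbb{A}^3$. The essential case is $m=3$, and we deduce it from a second result, which produces elementary components of varieties of commuting triples of matrices with an approximately prescribed numerical invariant. In particular, there are at least $\exp(cn^{1/9})$ elementary components for matrices of size at most $n$.

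\section{Introduction}

Let $F$ be an algebraically closed field of characteristic zero and let $L$ be a Lie algebra over $F$. The \textbf{$m$-th commuting variety of $L$} is
\[ C_m(L)=\{(x_1,\dots,x_m)\in L^m: [x_i,x_j]=0 \text{ for all } i,j\}. \]
For $L=\gl_n$ it parametrizes $n$-dimensional modules over a polynomial ring in $m$ variables, and its irreducible components are closely tied to those of Hilbert and Quot schemes of points \cite{JS}.

Richardson \cite{Ric} proved that $C_2(L)$ is irreducible when $L$ is reductive. For longer tuples this fails. The variety $C_m(\gl_n)$ is reducible for $m,n\geq 4$ and for $m=3$, $n\geq 29$, see \cite{Gur,HO,OCV}. Kova\v{c}evi\'{c} \cite[Theorem 1.1]{Kov} treated the other simple Lie algebras. He showed that $C_m(L)$ is reducible for $m\geq 4$ unless $L$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$, and for $m=3$ in types $B,C,E_7,E_8,F_4,G_2$ and $D_l$, $l\geq 10$. These theorems provide a second component. We ask how many components there are.

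A component of $C_m(\gl_n)$ is called \textbf{elementary} if every matrix in each of its tuples has a single eigenvalue. All components are direct sums of elementary ones. For $m\geq 4$ elementary components can be certified by computing tangent spaces \cite{JS}, but for $m=3$ this method has not succeeded in type $A$, see the discussion in \cite{Siv} and the problems in \cite[Section 1.5]{Jel}. The closest earlier work on counting is that of Iarrobino \cite{Iar73}, who used his dimension estimate \cite{Iar72} to bound the number of components of Hilbert schemes of points from below. That growth is summarized as exponential in \cite{Siv}; as we understand it, the bound has the form $\exp(cn^{\alpha})$ with $\alpha<1$. Indeed, sizes and dimensions can tell apart only polynomially many elementary components, and their direct sums cannot give more than such a bound.

We use a finer invariant. The first two matrices of a general triple in a component make $F^n$ a module over $F[x,y]$. We record how the dimension of a submodule grows as general generators are added one at a time, and after a normalization we call this sequence the \textbf{shape} of the component. We bound the dimension of an elementary component in terms of the sequence, and we construct families that almost attain the bound. A component containing such a family must then have an elementary summand of nearly the same shape as the family. We call this result Theorem on Prescribing Shapes.

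To pass from $\gl_n$ to other types we use Kova\v{c}evi\'{c}'s Theorem on Adding Diagonals. In \cite{Kov} it carries an assumption on the dimension or on the tangent space of the component. We prove it without these assumptions in Proposition \ref{levi}.

Our main result is the following.

\begin{theorem}\label{main} There is an absolute constant $c>0$ such that the following holds for all sufficiently large $l$ and $n$.\\
(1) If $L$ is a simple Lie algebra of rank $l$ and $m\geq 3$, then $C_m(L)$ has at least
\[ \exp\left(\frac{c\,l}{(\log l)^8}\right) \]
irreducible components.\\
(2) The varieties $C_3(\gl_d)$, $d\leq n$, have together at least $\exp(cn^{1/9})$ elementary components.\\
(3) The Hilbert scheme $\Hilb^n(\mathbb{A}^3)$ has at least $\exp(cn/(\log n)^8)$ irreducible components.
\end{theorem}

Since $C_m(L)$ is cut out by quadrics, B\'ezout's inequality shows that it has at most $2^{m\dim L}$ components. Thus for fixed $m\geq 3$ the logarithm of their number lies between $l^{1-o(1)}$ and $O(l^2)$. We do not determine its exact order. Our constants are explicit but very large, so the theorem says nothing about the cases of small rank that are not covered by \cite{Kov}.

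Section 2 collects the results on modules and on components that we need. In Section 3 we prove Theorem on Prescribing Shapes, and in Section 4 we deduce Theorem \ref{main} from it.

\section{Preliminaries}

\subsection{Notation}

By a component we mean an irreducible component. We write $R=F[x,y]$ and $\mathfrak{m}=(x,y)$, and $\col(I)=\dim R/I$ is the colength of an ideal $I\subset R$. A pair $(X_1,X_2)\in C_2(\gl_n)$ makes $F^n$ an $R$-module $N$, and $(X_1,X_2,X_3)$ belongs to $C_3(\gl_n)$ exactly when $X_3\in\End_R(N)$. We call $N$ the \textbf{planar module} of this triple.

Let $C$ be a component of $C_3(\gl_n)$. We call $n$ the \textbf{size} of $C$ and put
\[ \mu(C)=\dim C-n^2. \]
We call $C$ \textbf{cyclic} if it contains a triple with a cyclic vector, that is, a vector $v$ with $F[X_1,X_2,X_3]v=F^n$. Having a cyclic vector is an open condition on triples.

\subsection{Basic results about modules over $F[x,y]$}

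All modules in this subsection are finite-dimensional.

\begin{definition} For an $R$-module $N$, let $v_j(N)$ be the largest dimension of a submodule generated by $j$ elements, with $v_0(N)=0$. We put
\[ \lambda_j(N)=v_j(N)-v_{j-1}(N). \]
\end{definition}

The numbers $\lambda_j(N)$ are nonnegative and add up to $\dim N$. Moreover, $\lambda_2(N)=0$ if and only if $N$ is generated by one element.

\begin{lemma}\label{type} (1) Each $v_j$ is lower semicontinuous on $C_2(\gl_n)$.\\
(2) If $N$ and $N'$ have disjoint supports, then $\lambda_j(N\oplus N')=\lambda_j(N)+\lambda_j(N')$.\\
(3) Every $N$ has a filtration with successive quotients $R/I_1,R/I_2,\dots$, where $\col(I_j)=\lambda_j(N)$.
\end{lemma}

\begin{proof} The dimension of $Ru_1+\dots+Ru_j$ is the rank of the matrix with columns $X_1^aX_2^bu_i$, where $0\leq a,b<n$ and $i\leq j$. It is therefore lower semicontinuous both in the pair and in the vectors. This gives (1). It also shows that general vectors $u_1,\dots,u_n$ attain all the maxima $v_j(N)$ simultaneously, which gives (3). In (2), the two projections of $N\oplus N'$ are given by elements of $R$, so every submodule is the direct sum of its projections.
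\end{proof}

For a component $C$ of $C_3(\gl_n)$, let $v_j(C)$ be the maximum of $v_j$ over the planar modules of the triples in $C$. By Lemma \ref{type}(1), these maxima are attained on a dense open subset of $C$. We put $\lambda_j(C)=v_j(C)-v_{j-1}(C)$.

\begin{definition} The \textbf{shape} of $C$ is the sequence
\[ a_j(C)=\frac{\sqrt{\lambda_j(C)}}{\sum_i\sqrt{\lambda_i(C)}},\qquad j\geq 1. \]
\end{definition}

The square roots come from the following inequality of Li, Luo, Song and Zeng, see \cite[Lemma 6.1]{LSZ}. We include its short proof.

\begin{lemma}\label{mink} If $I,J\subset R$ are ideals of finite colength, then
\[ \sqrt{\col(IJ)}\leq\sqrt{\col(I)}+\sqrt{\col(J)}. \]
\end{lemma}

\begin{proof} Passing to initial ideals preserves colengths, and $\mathrm{in}(IJ)$ contains $\mathrm{in}(I)\,\mathrm{in}(J)$. So we may assume that $I$ and $J$ are monomial. Let $\Omega_I$ be the union of the quadrants $(a,b)+\mathbb{R}_{\geq 0}^2$ over all $x^ay^b\in I$. The ray from the origin at angle $\theta\in[0,\pi/2]$ enters $\Omega_I$ at some distance $r_I(\theta)$ and never leaves it. The area of $\mathbb{R}_{\geq0}^2\setminus\Omega_I$ is $\col(I)$, hence
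\[ \col(I)=\frac12\int_0^{\pi/2}r_I(\theta)^2\,d\theta. \]
Since $\Omega_{IJ}=\Omega_I+\Omega_J$, we have $r_{IJ}\leq r_I+r_J$. The lemma follows from the triangle inequality in $L^2$.
\end{proof}

\begin{proposition}\label{end} For every $R$-module $N$,
\[ \dim\End_R(N)\leq\Big(\sum_j\sqrt{\lambda_j(N)}\Big)^2. \]
\end{proposition}

\begin{proof} Let $I,J$ be ideals of colengths $\alpha\leq\beta$. Since $I\cdot(J:I)\subset J$, Lemma \ref{mink} gives $\col(J:I)\geq(\sqrt\beta-\sqrt\alpha)^2$. Therefore
\[ \dim\Hom_R(R/I,R/J)=\dim (J:I)/J\leq 2\sqrt{\alpha\beta}-\alpha. \]
We also have $\dim\Hom_R(R/J,R/I)\leq\alpha$, so
\begin{equation}\label{pair} \dim\Hom_R(R/I,R/J)+\dim\Hom_R(R/J,R/I)\leq 2\sqrt{\alpha\beta}. \end{equation}
Take the filtration from Lemma \ref{type}(3). Left exactness of $\Hom$ in both arguments gives
\[ \dim\End_R(N)\leq\sum_{i,j}\dim\Hom_R(R/I_i,R/I_j), \]
and by (\ref{pair}) this is at most $\sum_{i,j}\sqrt{\lambda_i(N)\lambda_j(N)}$.
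\end{proof}

\subsection{Tools from algebraic geometry}

Besides the theorem on dimensions of fibres and Krull's principal ideal theorem, we use three standard facts. A connected group acting on a variety preserves each component. Two dense constructible subsets of an irreducible variety intersect. Every base change of a smooth morphism is an open map. We also need the following two results.

\begin{theorem}[Baranovsky \cite{Bar}]\label{bar} The variety of pairs of commuting nilpotent $n\times n$ matrices is irreducible of dimension $n^2-1$.
\end{theorem}

\begin{theorem}[{\cite[Section 3.4]{JS}}]\label{adhm} The components of $\Hilb^n(\mathbb{A}^3)$ are in bijection with the cyclic components of $C_3(\gl_n)$.
\end{theorem}

\subsection{Basic results about $C_m(L)$}

Let $G$ be a connected reductive group with Lie algebra $L$. The tuples in $C_m(L)$ whose first entry is regular semisimple form an irreducible open set. Its closure is the \textbf{regular component}. The next proposition is the unconditional form of Theorem on Adding Diagonals.

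\begin{proposition}\label{levi} Let $M$ be the centralizer of a semisimple element $h\in L$, and let $C$ be a component of $C_m(M)$. Then $\overline{G\cdot C}$ is a component of $C_m(L)$. It is regular if and only if $C$ is regular.
\end{proposition}

\begin{proof} We have $L=M\oplus Q$ with $Q=[h,L]$ and $[M,Q]\subset Q$. Let $M^\circ$ be the open set of all $x\in M$ such that $\mathrm{ad}\,x$ is invertible on $Q$. For $x\in M^\circ$ the centralizer of $x$ in $L$ lies in $M$, and $M+[L,x]=L$. The last equality says that the action map $G\times M^\circ\to L$ has surjective differential everywhere, so it is smooth.

Take its base change along the first projection $C_m(L)\to L$. By the statement about centralizers, the result is the action map
\[ G\times\{(x_1,\dots,x_m)\in C_m(M):x_1\in M^\circ\}\to C_m(L), \]
which is therefore open. The component $C$ is stable under $x_1\mapsto x_1+th$, $t\in F$, so it contains tuples with $x_1\in M^\circ$. Those of them that lie on no other component form a nonempty irreducible open subset $C^\circ$ of $C_m(M)$. Hence $G\cdot C^\circ$ is irreducible and open in $C_m(L)$, and its closure $\overline{G\cdot C}$ is a component. The last statement holds because an element of $M^\circ$ has the same centralizer in $M$ as in $L$.
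\end{proof}

In particular, if $L'\subset L$ is the subalgebra given by a Dynkin subdiagram and $C_m(L')$ is reducible, then $C_m(L)$ is reducible; compare \cite[Corollaries 3.3 and 3.5]{Kov}.

Let $C_i$ be a component of $C_3(\gl_{n_i})$ for $1\leq i\leq r$, and let $n=\sum n_i$. We regard $C_1\times\dots\times C_r$ as a set of triples of block diagonal matrices. By Proposition \ref{levi},
\[ C_1\oplus\dots\oplus C_r=\overline{\mathrm{GL}_n\cdot(C_1\times\dots\times C_r)} \]
is a component of $C_3(\gl_n)$. Part (3) of the next lemma is well known, see \cite{CBS,Iar73,JS}.

\begin{lemma}\label{sums} (1) If $C=C_1\oplus\dots\oplus C_r$, then $\mu(C)\leq\sum_i\mu(C_i)$ and $\lambda_j(C)=\sum_i\lambda_j(C_i)$ for all $j$.\\
(2) The component $C_1\oplus\dots\oplus C_r$ is cyclic if and only if all $C_i$ are cyclic.\\
(3) Every component of $C_3(\gl_n)$ is a direct sum of elementary components, and the summands are unique up to order.
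\end{lemma}

\begin{proof} Call a point of $\prod C_i$ \emph{separated} if each block lies on only one component and the first matrices of different blocks have no common eigenvalue. Each $C_i$ is stable under adding scalars to the first matrix, so the separated points form a dense open set. The conjugates of any dense open subset of $\prod C_i$ form a dense constructible subset of $\bigoplus C_i$.

(1) The set $\prod C_i$ is stable under $\prod\mathrm{GL}_{n_i}$, so $\dim C\leq n^2-\sum n_i^2+\sum\dim C_i$. The formula for $\lambda_j$ is Lemma \ref{type}(2) applied at a general separated point.

(2) By the Chinese remainder theorem, a separated point has a cyclic vector if and only if each of its blocks has one.

(3) Suppose that $C$ is not elementary. It is stable under linear substitutions by $\mathrm{GL}_3$, so the triples in $C$ whose first matrix has at least two eigenvalues form a nonempty open set. Choose such a triple lying on no other component. It is conjugate to a block diagonal triple with two blocks, so it lies on some $C_1\oplus C_2$. Hence $C=C_1\oplus C_2$, and existence follows by induction on $n$.

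If two sums of elementary components are equal, then a separated point of the first is conjugate to a separated point of the second. The blocks of such a point are its restrictions to the generalized eigenspaces of the first matrix, and each block determines the component on which it lies. So the summands agree.
\end{proof}

\section{Theorem on Prescribing Shapes}

The theorem has two parts. The first bounds the dimension of an elementary component, and the second finds elementary components near a given shape.

\begin{theorem}[Theorem on Prescribing Shapes, first part]\label{upper} Let $E$ be an elementary component of $C_3(\gl_n)$. If $\lambda_2(E)=0$, then $\mu(E)\leq n+1$. Otherwise
\[ \mu(E)\leq\Big(\sum_j\sqrt{\lambda_j(E)}\Big)^2. \]
\end{theorem}

\begin{proof} Forgetting the third matrix maps $E$ to the variety of commuting pairs in which both matrices have a single eigenvalue. By Theorem \ref{bar} this variety is irreducible of dimension $n^2+1$. By Proposition \ref{end}, the fibre through a general point of $E$ has dimension at most $(\sum_j\sqrt{\lambda_j(E)})^2$. If $\lambda_2(E)=0$, this number is $n$, and the first claim follows.

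If $\lambda_2(E)>0$, then $v_1<n$ on the whole image of $E$. This is a closed condition, and it fails when $X_1$ is a single Jordan block. So the image has dimension at most $n^2$, which gives the second claim.
\end{proof}

\begin{theorem}[Theorem on Prescribing Shapes, second part]\label{shapes} Let $p\geq 10$ and $w\geq 26$ be integers. Let $s_1,\dots,s_p$ be integers with
\[ w^2\leq s_j\leq 2w^2\quad(1\leq j\leq p),\qquad s_j-s_{j+1}\geq w\quad(1\leq j<p), \]
and put $S=s_1+\dots+s_p$. Then there is a cyclic elementary component $E$, of size greater than $1$ and at most $5pw^4$, such that
\[ \sum_{j=1}^p\Big|a_j(E)-\frac{s_j}{S}\Big|\leq\frac{6}{\sqrt w}. \]
\end{theorem}

We keep these assumptions until the end of the section, and we first prove three lemmas. Let
\[ P=Re_1\oplus\dots\oplus Re_p \]
be the graded free module with $\deg x=\deg y=1$ and $\deg e_j=-s_j$. Thus $P_{\geq d}=\bigoplus_j\mathfrak{m}^{s_j+d}e_j$ for $d\geq 0$. We consider quotients of $P$ by submodules lying between $P_{\geq w}$ and $P_{\geq 0}$. The idea of squeezing a large family between two powers of the maximal ideal goes back to \cite{Iar72}. The lattices in the next proof are points of an affine Springer fibre in the sense of \cite{KL}.

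\begin{lemma}\label{family} There are an irreducible variety $T$ with
\[ \dim T\geq\frac12\Big(1-\frac1w\Big)S^2 \]
and an algebraic family of pairwise distinct submodules $P_{\geq w}\subset K_U\subset P_{\geq 0}$, $U\in T$. The modules $N_U=P/K_U$ all have the same dimension $n$, and in suitable bases they are given by a morphism $T\to C_2(\gl_n)$.
\end{lemma}

\begin{proof} Put $b=\dim P_0=S+p$. Define a linear map
\[ \pi:P_{\geq 0}\to\bigoplus_{j=1}^pF[t]^{s_j+1}=F[t]^b \]
by sending $fe_j$, for $f\in\mathfrak{m}^{s_j}$, to the vector $(t^{-s_j}f(t,it))_{i=0,\dots,s_j}$ in the $j$-th summand. We have $\pi(xu)=t\pi(u)$ and $\pi(yu)=tA\pi(u)$ for a constant diagonal matrix $A$. The map $\pi$ preserves degrees, and it is bijective in degree $0$ by polynomial interpolation. Hence it is surjective.

Choose a function $d:\{1,\dots,b\}\to\{0,\dots,w-1\}$ that takes each value at most $b/w+1$ times, and let $D=\mathrm{diag}(t^{d(1)},\dots,t^{d(b)})$. Consider the affine space of $b\times b$ matrices $U$ such that $U_{ii}=1$, the entry $U_{ik}$ is a polynomial in $t$ of degree less than $d(i)-d(k)$ when $d(i)>d(k)$, and all other entries are zero. These matrices are block unitriangular, so they are invertible over $F[t]$. Put
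\[ \Gamma_U=UD\,F[t]^b,\qquad K_U=\pi^{-1}(\Gamma_U). \]
Since $\Gamma_U\supset t^wF[t]^b$, we have $K_U\supset P_{\geq w}$.

Different matrices give different subspaces $K_U$. Indeed, suppose that $\Gamma_U=\Gamma_{U'}$. Then $D^{-1}U^{-1}U'D$ is a polynomial matrix, so $t^{d(i)-d(k)}$ divides $(U^{-1}U')_{ik}$ whenever $d(i)>d(k)$. If $U\neq U'$, choose $(i,k)$ with $U_{ik}\neq U'_{ik}$ and $d(i)-d(k)$ minimal. Then $(U^{-1}U')_{ik}=U'_{ik}-U_{ik}$ is nonzero of degree less than $d(i)-d(k)$, a contradiction.

The subspace $K_U$ is an $R$-submodule if and only if $tA\Gamma_U\subset\Gamma_U$, that is, if and only if $tD^{-1}U^{-1}AUD$ is a polynomial matrix. This means that
\[ t^{d(i)-d(k)-1}\ \text{ divides }\ (U^{-1}AU)_{ik}\quad\text{whenever } d(i)>d(k). \]
Each pair $(i,k)$ with $d(i)>d(k)$ thus contributes $d(i)-d(k)$ unknowns and $d(i)-d(k)-1$ polynomial equations. The identity matrix is a solution. Let $T$ be a component of the set of solutions. By Krull's theorem, $\dim T$ is at least the number of such pairs, so
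\[ \dim T\geq\frac12\Big(b^2-b\Big(\frac bw+1\Big)\Big)\geq\frac12\Big(1-\frac1w\Big)S^2. \]
The last inequality holds because $(1-1/w)(b^2-S^2)\geq pb/2\geq b$.

Finally, the map $u\mapsto U^{-1}\pi(u)$ identifies $P_{\geq0}/K_U$ with $F[t]^b/DF[t]^b$. So $N_U$ is identified with the fixed vector space $P_{<0}\oplus F[t]^b/DF[t]^b$, and on this space the actions of $x$ and $y$ depend polynomially on $U$.
\end{proof}

Next we show that few of these modules are isomorphic to a given one.

\begin{lemma}\label{iso} For every $U\in T$, the set $T_U=\{U'\in T:N_{U'}\cong N_U\}$ has dimension at most $4S^2/w$.
\end{lemma}

\begin{proof} Let $W$ be the span of the homogeneous endomorphisms of $P$ of degrees $-w,\dots,w-1$. The $(i,j)$ entry of an endomorphism of degree $d$ is a form in $x,y$ of degree $d+s_i-s_j$. For $d<w$ such forms make up a space of dimension at most $w+w^2\leq 2w^2$. Since $S\geq pw^2$, we get
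\[ \dim W\leq 2w\cdot p^2\cdot 2w^2\leq 4S^2/w. \]

Let $U'\in T_U$. As $P$ is free, an isomorphism $N_{U'}\to N_U$ lifts to some $g\in\End_R(P)$, and then $K_{U'}=g^{-1}(K_U)$. The element $x^{s_j+w}e_j$ lies in $K_{U'}$, so
\[ x^{s_j+w}g(e_j)\in K_U\subset P_{\geq 0}. \]
Hence $g(e_j)\in P_{\geq -s_j-w}$ for all $j$, which means that all homogeneous parts of $g$ have degree at least $-w$. Let $g_0\in W$ be the sum of the parts of degree less than $w$. Then $g-g_0$ maps $P_{\geq0}$ into $P_{\geq w}\subset K_U$. Since $K_{U'}\subset P_{\geq 0}$, it follows that
\begin{equation}\label{recover} K_{U'}=\{u\in P_{\geq 0}:g_0(u)\in K_U\}. \end{equation}

For arbitrary $(g_0,U')\in W\times T$, both sides of (\ref{recover}) contain $P_{\geq 2w}$, so the pairs satisfying (\ref{recover}) form a constructible set. Its projection to $W$ is injective, because $K_{U'}$ determines $U'$. Its projection to $T$ contains $T_U$. Hence $\dim T_U\leq\dim W$.
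\end{proof}

For a component $C$ with $\lambda_j(C)=0$ for all $j>p$, we define
\[ \Lambda(C)=S\sum_{j=1}^p\frac{\lambda_j(C)}{s_j}. \]
This is a linear substitute for the bound in Theorem \ref{upper}. By Lemma \ref{sums}(1) it is additive in direct sums.

\begin{lemma}\label{large} There is a cyclic component $C$ of size at most $5pw^4$ such that $\lambda_j(C)=0$ for $j>p$ and
\[ \mu(C)\geq\Big(1-\frac{13}w\Big)\Lambda(C). \]
\end{lemma}

\begin{proof} Replace $T$ by a dense open subset on which $e=\dim\End_R(N_U)$ is constant. The pairs $(U,X_3)$ with $X_3\in\End_R(N_U)$ then form a vector bundle $B$ of rank $e$ over $T$. Each of them defines a commuting triple, and conjugation gives a morphism
\[ \psi:\mathrm{GL}_n\times B\to C_3(\gl_n). \]
Its source is irreducible, so its image lies in some component $C$.

Consider the points $(g',U',X_3')$ in the fibre of $\psi$ through $(g,U,X_3)$. We have $U'\in T_U$. For a given $U'$ the element $g'$ lies in one coset of the $e$-dimensional group $\mathrm{Aut}_R(N_{U'})$, and $g'$ determines $X_3'$. So the fibre has dimension at most $4S^2/w+e$ by Lemma \ref{iso}. The source has dimension $n^2+\dim T+e$, and Lemma \ref{family} gives
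\begin{equation}\label{mu} \mu(C)\geq\dim T-\frac{4S^2}w\geq\frac12\Big(1-\frac9w\Big)S^2. \end{equation}

The endomorphism of $P$ given by $e_j\mapsto e_{j+1}$ for $j<p$ and $e_p\mapsto 0$ raises degrees by at least $w$, since $s_j-s_{j+1}\geq w$. It therefore maps $K_U$ into $P_{\geq w}\subset K_U$ and induces an endomorphism $X_3$ of $N_U$. The image of $e_1$ is a cyclic vector of the resulting triple, so $C$ is cyclic.

It remains to estimate $n$ and $\Lambda(C)$. Put $q_j=\col(\mathfrak{m}^{s_j+w})$. Since $s_j\geq w^2$,
\[ q_j\leq\frac12(s_j+w+1)^2\leq\frac12\Big(1+\frac2w\Big)^2s_j^2. \]
The quotient of $N_U$ by the submodule generated by $e_1,\dots,e_{j-1}$ is a quotient of $\bigoplus_{i\geq j}R/\mathfrak{m}^{s_i+w}$. As $v_{j-1}(C)\geq v_{j-1}(N_U)$, we obtain
\begin{equation}\label{tails} \sum_{i\geq j}\lambda_i(C)=n-v_{j-1}(C)\leq\sum_{i=j}^pq_i\qquad(1\leq j\leq p+1). \end{equation}
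For $j=1$ this gives $n\leq 5pw^4$, and for $j=p+1$ it gives $\lambda_i(C)=0$ for $i>p$. Multiply (\ref{tails}) by $1/s_1$ for $j=1$ and by the positive number $1/s_j-1/s_{j-1}$ for $2\leq j\leq p$, and add the results. We get
\[ \Lambda(C)\leq S\sum_{j=1}^p\frac{q_j}{s_j}\leq\frac12\Big(1+\frac2w\Big)^2S^2. \]
Together with (\ref{mu}) this proves the lemma, because
\[ (1-9/w)(1+2/w)^{-2}\geq(1-9/w)(1-4/w)\geq 1-13/w. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{shapes}] Write the component $C$ of Lemma \ref{large} as a direct sum of elementary components $E_i$. By Lemma \ref{sums}, every $E_i$ is cyclic and satisfies $\lambda_j(E_i)=0$ for $j>p$, and
\[ \sum_i\mu(E_i)\geq\mu(C)\geq\Big(1-\frac{13}w\Big)\sum_i\Lambda(E_i). \]
Hence some summand $E$, of size $n'\leq 5pw^4$, satisfies
\begin{equation}\label{near} \mu(E)\geq\Big(1-\frac{13}w\Big)\Lambda(E). \end{equation}

Suppose that $\lambda_2(E)=0$. Then $\Lambda(E)=Sn'/s_1\geq pn'/2\geq 5n'$, so (\ref{near}) gives $\mu(E)\geq 5n'/2>n'+1$. This contradicts Theorem \ref{upper}. Thus $\lambda_2(E)>0$, and in particular $n'>1$. Now Theorem \ref{upper} and (\ref{near}) give
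\[ \Big(\sum_{j=1}^p\sqrt{\lambda_j(E)}\Big)^2\geq\Big(1-\frac{13}w\Big)S\sum_{j=1}^p\frac{\lambda_j(E)}{s_j}. \]
With $a_j=a_j(E)$ and $\sigma_j=s_j/S$, and using $w\geq 26$, this becomes
\[ \sum_{j=1}^p\frac{a_j^2}{\sigma_j}\leq\Big(1-\frac{13}w\Big)^{-1}\leq 1+\frac{26}w. \]
Since $\sum a_j=\sum\sigma_j=1$, the Cauchy--Schwarz inequality yields
\[ \Big(\sum_{j=1}^p|a_j-\sigma_j|\Big)^2\leq\sum_{j=1}^p\frac{(a_j-\sigma_j)^2}{\sigma_j}=\sum_{j=1}^p\frac{a_j^2}{\sigma_j}-1\leq\frac{26}w, \]
and the theorem follows.
\end{proof}

\section{Application of Theorem on Prescribing Shapes to the number of components of $C_m(L)$}

We now prove Theorem \ref{main}. We first count elementary components, and then we treat the classical types separately.

\subsection{Elementary components of $C_3(\gl_n)$}

Let $k\geq 5$ be an integer. We take
\[ p=2k,\qquad w=10^6k^2,\qquad u=\frac{w^2}{4k}, \]
so that $u$ is an integer and $u\geq w$. For $\eta\in\{0,1\}^k$ let
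\[ (\epsilon_1,\dots,\epsilon_p)=(\eta_1,\dots,\eta_k,1-\eta_1,\dots,1-\eta_k) \]
and
\[ s_j(\eta)=w^2+\big(2(p-j)+\epsilon_j\big)u,\qquad 1\leq j\leq p. \]
These integers lie between $w^2$ and $2w^2$, and $s_j(\eta)-s_{j+1}(\eta)\geq u\geq w$. Their sum $S$ does not depend on $\eta$, and $S\leq 2pw^2=16k^2u$. For each $\eta$, Theorem \ref{shapes} gives a cyclic elementary component $E_\eta$ of size greater than $1$ and at most $5pw^4=10^{25}k^9$.

Suppose that $E_\eta=E_{\eta'}$, where $\eta$ and $\eta'$ differ in $d$ places. Then
\[ \frac{d}{8k^2}\leq\frac{2du}S=\sum_{j=1}^p\frac{|s_j(\eta)-s_j(\eta')|}S\leq\frac{12}{\sqrt w}=\frac{12}{1000k}, \]
so $d<k/10$. The number of vectors $\eta$ that give one and the same component is therefore at most
\[ \sum_{d\leq k/10}\binom kd\leq 9^{k/10}\sum_{d=0}^k\binom kd9^{-d}=\Big(9^{1/10}\cdot\frac{10}9\Big)^k<2^{k/2}. \]
As there are $2^k$ vectors $\eta$, we have proved:

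\begin{theorem}\label{elementary} For every $k\geq 5$ there are at least $2^{k/2}$ cyclic elementary components of size greater than $1$ and at most $10^{25}k^9$.
\end{theorem}

Taking $k=\lfloor(n/10^{25})^{1/9}\rfloor$ gives Theorem \ref{main}(2).

\subsection{Components of $C_m(L)$ for $L$ of type $A$}

For an integer $l\geq 2$ put
\[ k(l)=\lceil 4\log_2l\rceil+2,\qquad r(l)=\left\lfloor\frac{l}{10^{25}k(l)^9}\right\rfloor. \]
If $E$ is an elementary component, then so is its image $E^*$ under the involution
\[ (X_1,X_2,X_3)\mapsto(-X_1^T,-X_2^T,-X_3^T). \]
Theorem \ref{elementary} for $k=k(l)$ provides at least $2l^2$ components. Among them we choose a set $\mathcal{E}$ of $l^2$ components such that $E'\neq E^*$ for any two distinct $E,E'\in\mathcal{E}$.

Let $\mathcal{A}\subset\mathcal{E}$ be a subset with $r(l)$ elements. The sizes of its members add up to at most $l$. For $n\geq l$, let $C_{\mathcal{A},n}$ be the component of $C_3(\gl_n)$ that is the direct sum of the members of $\mathcal{A}$ and of the required number of copies of $C_3(\gl_1)$. By Lemma \ref{sums}, these components are cyclic, and different subsets $\mathcal{A}$ give different components. Since $r(l)\leq l$, the number of subsets is
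\[ \binom{l^2}{r(l)}\geq l^{r(l)}. \]

We have $C_3(\gl_{l+1})\cong C_3(\mathfrak{sl}_{l+1})\times F^3$. Moreover, for any $L$ and any $m\geq 3$ the projection $C_m(L)\to C_3(L)$ is surjective, so $C_m(L)$ has at least as many components as $C_3(L)$. Using also Theorem \ref{adhm}, we obtain:

\begin{theorem}\label{typeA} For $l\geq 2$ and $m\geq 3$, both $C_m(\mathfrak{sl}_{l+1})$ and $\Hilb^l(\mathbb{A}^3)$ have at least $l^{r(l)}$ components.
\end{theorem}

\subsection{Components of $C_m(L)$ for $L$ of types $B,C,D$}

Let $G$ be $\mathrm{SO}_{2l+1}$, $\mathrm{Sp}_{2l}$ or $\mathrm{SO}_{2l}$, with Lie algebra $L$ and natural module $V$. In a standard basis of $V$, we embed $\gl_l$ into $L$ by
\[ X\mapsto\begin{bmatrix}X&0\\0&-X^T\end{bmatrix}, \]
adding a zero row and column in type $B$. The image is the centralizer in $L$ of the image of the identity matrix. By Proposition \ref{levi}, each $\overline{G\cdot C_{\mathcal{A},l}}$ is a component of $C_3(L)$. We show that it determines $\mathcal{A}$.

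Consider the triples in $C_{\mathcal{A},l}$ that are conjugate to a separated point, in the sense of the proof of Lemma \ref{sums}, and for which $X_1$ and $-X_1^T$ have no common eigenvalue. They form a dense constructible subset. Let such a triple act on $V$, and restrict it to those generalized eigenspaces of its first entry that have dimension greater than $1$. Each restriction lies on exactly one component of the corresponding variety of commuting matrices, and the components that occur are the $E$ and $E^*$ with $E\in\mathcal{A}$.

If $\overline{G\cdot C_{\mathcal{A},l}}=\overline{G\cdot C_{\mathcal{A}',l}}$, then such a triple for $\mathcal{A}$ is $G$-conjugate to such a triple for $\mathcal{A}'$. Hence
\[ \{E,E^*:E\in\mathcal{A}\}=\{E,E^*:E\in\mathcal{A}'\}, \]
and $\mathcal{A}=\mathcal{A}'$ by the choice of $\mathcal{E}$. Passing from triples to $m$-tuples as before, we get:

\begin{theorem}\label{typeBCD} If $L$ is a simple Lie algebra of type $B_l$, $C_l$ or $D_l$ with $l\geq 2$, and $m\geq 3$, then $C_m(L)$ has at least $l^{r(l)}$ components.
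\end{theorem}

A simple Lie algebra of rank greater than $8$ is of type $A$, $B$, $C$ or $D$. Since $k(l)=O(\log l)$, there is an absolute constant $c>0$ such that $r(l)\log l\geq cl/(\log l)^8$ for all large $l$. Theorems \ref{typeA} and \ref{typeBCD} therefore give parts (1) and (3) of Theorem \ref{main}.

\end{document}
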